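\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\w}{\wedge}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}

\begin{document}

\title{\bf Weakly Curved Heterotic Flux Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify smooth supersymmetric heterotic compactifications to four dimensions whose curvature is small in string units and bounded in units of the diameter. We assume no ansatz, no power series in $\alpha'$, and no lower bound on the volume. Only two cases occur. Either the manifold is K\"ahler and $H=O(\alpha')$, or a cyclic cover of degree at most six is a non-trivial holomorphic torus fibration over a $K3$ orbifold, and the fiber contains a circle of length $O(\sqrt{\alpha'})$. A flux of order $\sqrt{\alpha'}$, which Kimura and Yi proposed as the generic size, is therefore possible only in the second case. There it is carried by the curvature of the fibration, and the warp factor equation reduces to a tadpole condition. It follows that non-K\"ahler solutions in this regime have zero Euler number and no net chiral matter.
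\end{abstract}

\section{Introduction}

Supersymmetric compactifications of the heterotic string with flux are governed by the equations of Strominger and Hull \cite{Str,Hull}. The internal manifold is complex with trivial canonical bundle, but it need not be K\"ahler. This admits far more manifolds than Calabi-Yau compactification does, and one would like to know which of them carry solutions of small curvature.

The first restriction is the no-go theorem that a smooth compact solution with $\d H=0$ has $H=0$ \cite{IP}. Kimura and Yi \cite{KY} traced its failure for $\d H\neq0$ to the $\alpha'R^2$ term in the warp factor equation. For a manifold of size $L\gg\sqrt{\alpha'}$ with curvatures of order $1/L^2$, they argued that $H^2$ is comparable to $\d H$, so that generically $H\sim\sqrt{\alpha'}/L^2$. They left open which geometries realize this scaling, and how many chiral fermions these support.

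Two classes of weakly curved solutions are now well understood. One consists of perturbations of Calabi-Yau metrics; see \cite{CPY,Wu} for recent existence theorems. The other consists of torus bundles over $K3$ \cite{DRS,GP,FY,BBFTY}, with their quotients \cite{BTY} and their versions over $K3$ orbifolds \cite{FGV}. Less is known in the converse direction. If the fields have an expansion in $\alpha'$ around a smooth compact six-manifold, that manifold is Calabi-Yau \cite{GPT,OHS}. Adams and Lapan \cite{AL} suggested on this basis that non-K\"ahler solutions typically have string-scale radii. With eight supercharges, worldsheet arguments lead to the torus fibration \cite{MM}; see \cite{IMMP} for the present status. We know of no corresponding result with four supercharges.

In this paper we prove that, in the regime of Ref.~\cite{KY}, every solution lives either on a K\"ahler manifold or on a finite quotient of a torus fibration over a $K3$ orbifold. We also determine the size of the flux in each case. The obstacle is that a family of solutions may collapse as $\alpha'/L^2\to0$, with changing topology, so that there is no fixed background to expand around. The Riemannian side of this problem is covered by the theory of collapse with bounded curvature \cite{Fuk,CFG,NT} and of the accompanying small eigenvalues \cite{LottE}. That theory gives approximate symmetries. The main new step here is to show that the complex structure has an exact symmetry, and that the symmetry group is compact.

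Section \ref{setup} sets up the equations and states the result. Section \ref{limit} describes the limit of a sequence of weakly curved solutions and disposes of the case without collapse. In section \ref{zero} we find a holomorphic vector field, and in section \ref{torus} we show that it generates a torus action over a $K3$ orbifold. Section \ref{kahler} treats fibrations with vanishing Euler class. Section \ref{flux} treats the remaining ones and draws the consequences for the flux and the gauge sector. The appendices contain the warp factor equation, the derivative estimates, and a Bochner argument for the collapsed directions.

\section{Flux, Curvature, and Scales}\label{setup}

Let $M$ be a compact connected complex threefold with hermitian metric $g$, two-form $J$, and a $(3,0)$-form $\Omega$ of unit norm. With dilaton $\Phi$ and gauge field strength $F$, supersymmetry requires
\begin{equation}\label{susy}
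\begin{gathered}
\d(\e^{-2\Phi}\Omega)=0\,,\qquad \d(\e^{-2\Phi}J\w J)=0\,,\qquad
H=\tfrac i2(\bar\partial-\partial)J\,,\\
F^{0,2}=0\,,\qquad F\w J\w J=0\,.
\end{gathered}
\end{equation}
If $\omega$ denotes the Levi-Civita connection, $\omega_-=\omega-H$ then preserves $J$ and $\Omega$ \cite{Str}. The anomaly condition is
\begin{equation}\label{bianchi}
\d H=\alpha'\big[\tr R\w R-\tr F\w F\big]^{(2,2)}\,,\qquad \alpha'>0\,.
\end{equation}
We impose only its $(2,2)$ part, which weakens the hypothesis. Here $R$ is the curvature of $\omega_+=\omega+H$. Everything below also holds for any metric connection that differs from $\omega$ by a fixed linear expression in $H$ with coefficients built from $g$ and $J$, such as the Chern connection.

The gauge group is any fixed compact group. Traces are negative definite, and the one on the tangent bundle is taken in the vector representation of $SO(6)$. Norms of $p$-forms include a factor $1/p!$. Thus $|F|^2=-\frac12\tr F_{pq}F^{pq}$, and the Riemann tensor $\Rm$ of $g$ has $|\Rm|^2=\frac12\Rm_{abpq}\Rm^{abpq}$. We write $\av{\cdot}$ for the volume average and $\|T\|^2=\av{|T|^2}$.

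We need the identities
\begin{equation}\label{star}
2\e^{-2\Phi}*H=\d(\e^{-2\Phi}J)\,,\qquad 2|\d\Phi|^2\le|\d J|^2=4|H|^2\,,
\end{equation}
and the warp factor equation of Ref.~\cite{KY}, in the exact form
\begin{equation}\label{warp}
\nabla^2\e^{-2\Phi}=\e^{-2\Phi}\Big[4|H|^2+2\alpha'|F|^2-2\alpha'*(J\w\tr R\w R)\Big]\,.
\end{equation}
They are derived in appendix \ref{appA}.

Let $L$ be the diameter of $M$, and define the curvature scale
\begin{equation}
K=\max_M\big(|\Rm|+|\nabla H|+|H|^2+|F|\big)\,.
\end{equation}
The regime we study is
\begin{equation}\label{regime}
KL^2\le\Lambda\,,\qquad \alpha'K\le\varepsilon\,,
\end{equation}
where $\Lambda$ is arbitrary but fixed. It contains the regime $K\lesssim1/L^2$, $\alpha'/L^2\ll1$ of Ref.~\cite{KY}. Below, $o(1)$ denotes a quantity that tends to zero with $\alpha'K$, uniformly over all solutions with the given $\Lambda$.

Our result is the following. \emph{For every $\Lambda$ there are positive constants $\varepsilon$ and $C$, depending otherwise only on the gauge group and the choice of connection, such that every smooth solution of (\ref{susy}) and (\ref{bianchi}) obeying (\ref{regime}) is of one of two types.}
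\begin{itemize}
\item[(I)] \emph{$M$ admits a K\"ahler metric, and $|H|\le C\alpha'K^{3/2}$.}
\item[(II)] \emph{$M$ admits no K\"ahler metric, $|H|\le C\sqrt{\alpha'}K$, and $K^3\Vol(M)=o(1)$. On a cyclic unramified cover $\widetilde M$ of degree $1,2,3,4$ or $6$, the connected group of holomorphic automorphisms is an elliptic curve $E$. It acts with finite stabilizers, $S=\widetilde M/E$ is a $K3$ orbifold, and the real Euler class of $\widetilde M\to S$ is non-zero. Some circle subgroup of $E$ has all its orbits of length at most $C\sqrt{\alpha'}$.}
\end{itemize}
A $K3$ orbifold here means a complex surface, possibly with $A_r$ singularities, whose minimal resolution is a $K3$ surface.

In type (II) we also obtain the leading form of the flux. The average of $g$ over $E$ differs from $g$ by $o(1)$. It defines a metric on $S$ and a connection $(1,0)$-form $\theta$, normalized so that the fiber metric is $(1+o(1))|\theta|^2$. Then
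\begin{gather}
\|H\|^2=\tfrac14\|\d\theta\|^2+o(1)\,\alpha'K^2\,,\label{Htheta}\\
\frac1{2\alpha'}\int_S|\d\theta|^2+\Vol(S)\,\|F\|^2=16\pi^2\chi_{\rm orb}(S)+o(1)\,,\label{tadpole}
\end{gather}
where the orbifold Euler number satisfies $0<\chi_{\rm orb}(S)\le24$.

\section{Limits of Weakly Curved Solutions}\label{limit}

Consider a sequence of solutions $M_n$ with $KL^2\le\Lambda$ and $\alpha'K\to0$. It suffices to show that any such sequence has a subsequence along which (I) or (II) holds with a fixed $C$, and with the errors tending to zero. We pass to subsequences without comment, and $C$ will denote constants independent of $n$.

A solution with $K=0$ is flat and of type (I). Otherwise we rescale $g$ and $\alpha'$ together so that $K=1$. Then $L\le\sqrt\Lambda$ and $\alpha'\to0$. We shift the dilaton so that $\av\Phi=0$, and it is then bounded by (\ref{star}).

Appendix \ref{appB} shows that all covariant derivatives of $\Rm$, $H$ and $F$ are bounded along the sequence. Sobolev inequalities for volume averages have uniform constants when curvature and diameter are bounded, however small the volume \cite{Gallot}. The same is therefore true of the usual elliptic estimates.

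Integration of (\ref{warp}) gives
\begin{equation}\label{int}
\av{\e^{-2\Phi}(2|H|^2+\alpha'|F|^2)}=\alpha'\av{\e^{-2\Phi}*(J\w\tr R\w R)}\le C\alpha'\|R\|^2\,.
\end{equation}
The flux obeys the elliptic system $\d H=O(\alpha')$, $\d(\e^{-2\Phi}*H)=0$. Hence, for every $m$,
\begin{equation}\label{ell}
\|H\|_{C^m}\le C_m(\|H\|+\alpha')\le C_m'\sqrt{\alpha'}\,.
\end{equation}
It follows that $\Phi$, $\nabla J$, $\nabla\Omega$ and $\Ric$ tend to zero with all derivatives.

We now recall the structure of collapse with bounded curvature and diameter \cite{Fuk,CFG}, in the language of \cite{LottG}. Cover $M_n$ by a bounded number of small balls of fixed radius, and lift the metric to the tangent spaces by the exponential map. The lifts converge smoothly to a metric on a finite union $U$ of balls. The local isometries between the lifts that cover the identity of $M_n$ converge to a pseudogroup $\mathcal G$ of isometries of $U$. The quotient $B=U/\mathcal G$ is compact and connected. We use two facts.
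\begin{itemize}
\item The Lie algebra of $\mathcal G$ is a local system $\n$ of nilpotent Lie algebras of Killing fields, of some dimension $k$. If $k=0$, then $B$ is a manifold and $M_n$ converges to it smoothly. If $k>0$, then $\Vol(M_n)\to0$.
\item The quotient $Y={\rm Fr}(U)/\mathcal G$ of the oriented frame bundle is a compact manifold with an $SO(6)$ action. There are equivariant fibrations $f_n:{\rm Fr}(M_n)\to Y$, with connected fibers, whose lifts converge smoothly to the quotient map. The bounds on higher derivatives of $f_n$ are due to \cite[section 3]{NT}.
\end{itemize}

We call a tensor on $U$ invariant if $\mathcal G$ preserves it. We say that tensors on $M_n$ converge if their lifts converge smoothly. The two facts have the following consequences.
\begin{itemize}
\item[(a)] A sequence of tensors with all derivatives bounded has a subsequence converging to an invariant tensor.
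\item[(b)] Every invariant tensor is such a limit, since its frame components are functions on $Y$ and can be composed with $f_n$. A closed invariant form annihilated by contraction with $\n$ is a limit of \emph{closed} forms. Indeed, it defines a closed $SO(6)$-basic form on $Y$, whose pull-back by $f_n$ descends to $M_n$.
\item[(c)] Volume averages converge to the average over a probability measure on $B$, which has full support by volume comparison. By (b) and Stokes' theorem, we may integrate invariant tensors by parts. In particular, invariant harmonic forms are closed and the Bochner method applies.
\item[(d)] The eigenvalues of the Hodge Laplacian on $M_n$ divide into \emph{light} ones, which tend to zero, and the rest, which stay away from zero. The light eigenspace converges to the space of invariant harmonic forms. To see this, note that orthonormal eigenforms with eigenvalues tending to zero are bounded in every $C^m$, so they converge to orthonormal invariant harmonic forms. Conversely, (b) turns invariant harmonic forms into trial forms whose energy tends to zero. The same holds for the $\bar\partial$-Laplacian.
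\end{itemize}
By (d), a sequence converging to a harmonic form differs from its light projection by $o(1)$ in norm. On functions only the constants are light. We can therefore solve $\nabla^2u=v$ among invariant functions whenever $\av v=0$, by solving on $M_n$ and taking the limit.

The limit $U$ is K\"ahler and Ricci-flat, and $\Omega$ is parallel on it. It is \emph{not flat}. If it were, $R$ would tend to zero, and (\ref{int}) would give $\|F\|\to0$. Since $\nabla F$ is bounded, $F$ would tend to zero uniformly, in contradiction with $K=1$.

The size of the flux is controlled by the light exact three-forms. Suppose there are none. The form $\e^{-2\Phi}*H$ is exact by (\ref{star}), so its norm is bounded by that of its divergence:
\begin{equation}
\|H\|\le C\|\d(\e^{-2\Phi}H)\|\le C\alpha'+C\max|\d\Phi|\;\|H\|\,.
\end{equation}
The last term can be absorbed, and (\ref{ell}) gives
\begin{equation}\label{small}
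|H|\le C\alpha'\qquad\text{if there is no light exact three-form.}
\end{equation}

This settles the case $k=0$. The manifolds converge smoothly, so non-zero eigenvalues stay away from zero and (\ref{small}) applies. A complex structure sufficiently close to a K\"ahler one on a compact manifold is K\"ahler \cite{KS}. The solutions are thus of type (I).

From now on $k>0$. Appendix \ref{appC} shows that all fields in $\n$ are parallel. Since $U$ is K\"ahler, Ricci-flat and not flat, it splits locally as $U'\times\mathbb C$, with $U'$ a non-flat hyperk\"ahler four-manifold. The local parallel fields are exactly those along $\mathbb C$, so $k=1$ or $2$.

The local parallel $(1,0)$-vectors commute with $\n$ and so define an equivariant flat unitary line bundle on $Y$. Its monodromy is finite. For $k=1$ it preserves the real line $\n$ and is contained in $\{\pm1\}$. For $k=2$ it is enough to check that $b_1(Y)=0$. Average a closed one-form on $Y$ over $SO(6)$. Since this group is semisimple, the result is basic, and it gives a closed invariant one-form on $U$ annihilated by $\n$. Subtracting some $\d u$ makes it harmonic, and hence parallel. A parallel one-form annihilated by $\n$ is zero when $k=2$, so $b_1(Y)=0$.

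The monodromy defines an equivariant cyclic cover of $Y$ and, through $f_n$, connected cyclic covers of $M_n$ of fixed degree. We replace $M_n$ by these covers, which have the same $K$ and bounded diameter. The limit now has an invariant parallel $(1,0)$-vector $V$ with dual form $\theta$, and
\begin{equation}\label{split}
J=J'+\tfrac i2\theta\w\bar\theta\,,\qquad \sigma=\iota_V\Omega\,,\qquad J'\w J'={\rm const}\cdot\sigma\w\bar\sigma\,.
\end{equation}

Call a form horizontal if $V$ and $\bar V$ annihilate it, and let $\mathcal H$ be the space of horizontal invariant harmonic two-forms. There are no horizontal invariant harmonic one-forms, since they would be parallel. By Hodge duality on $U'$ there are no such three-forms either. The invariant harmonic forms of degrees one, two and three are therefore
\begin{equation}\label{harm}
\mathbb C\theta\oplus\mathbb C\bar\theta\,,\qquad
\mathcal H\oplus\mathbb C\,\theta\w\bar\theta\,,\qquad
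(\theta\w\mathcal H)\oplus(\bar\theta\w\mathcal H)\,.
\end{equation}
Those of type $(2,0)$ are parallel by the Bochner formula, so they are multiples of $\sigma$.

\section{Zero Mode Equation for a Holomorphic Vector}\label{zero}

Contraction with the holomorphic volume form $\Psi_n=\e^{-2\Phi}\Omega$ identifies holomorphic vector fields on $M_n$ with holomorphic two-forms. By (d), the $\bar\partial$-Laplacian has exactly one light $(2,0)$-form,
\begin{equation}
\bar\partial^\dagger\bar\partial\,\sigma_n=\mu_n\sigma_n\,,\qquad \mu_n\to0\,,\qquad\sigma_n\to\sigma\,.
\end{equation}
We will show that $\mu_n$ is exactly zero for large $n$.

We first count the light exact three-forms. By (\ref{harm}), the light two-forms span a space of dimension $\dim\mathcal H+1$. By (b), every element of $\mathcal H$ is a limit of closed forms. The light projections of these are still closed, because the projection commutes with $\d$. So the closed light two-forms have codimension at most one among all light two-forms. Every light exact three-form is $\d$ of a light two-form, and we conclude that
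\begin{equation}\label{count}
\dim\{\text{light exact three-forms on }M_n\}\le1\,.
\end{equation}

Now suppose that $\mu_n>0$ along a subsequence, and write
\begin{equation}
\mu_n^{-1/2}\,\d\sigma_n=\zeta_n+h_n\Psi_n\,,\qquad \zeta_n=\mu_n^{-1/2}\,\bar\partial\sigma_n\,.
\end{equation}
The $(2,1)$-form $\zeta_n$ is an eigenform of the $\bar\partial$-Laplacian with eigenvalue $\mu_n$, and $\|\zeta_n\|=\|\sigma_n\|$. It therefore converges to a non-zero invariant harmonic form $\zeta$.

The function $h_n$ is constrained by $\d^2\sigma_n=0$ and by Stokes' theorem:
\begin{equation}\label{h}
\bar\partial h_n\w\Psi_n=-\partial\zeta_n\,,\qquad
\int h_n\,\Psi_n\w\bar\Psi_n=\mu_n^{-1/2}\int\d\sigma_n\w\bar\Psi_n=0\,.
\end{equation}
Since $\partial\zeta=0$, the first equation gives $\|\bar\partial h_n\|\to0$. Only the constant functions are light, and the second equation removes the constant part. Thus $\|h_n\|\to0$.

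The exact form $\mu_n^{-1/2}\d\sigma_n$ is therefore asymptotic to $\zeta_n$, of type $(2,1)$. Its complex conjugate is also exact, and is asymptotic to $\bar\zeta_n$, of type $(1,2)$. Their light projections are two linearly independent light exact three-forms. This contradicts (\ref{count}), so $\mu_n=0$ for large $n$.

The form $\sigma_n$ is thus holomorphic. It is also closed, since $\partial\sigma_n$ is a constant multiple of $\Psi_n$ and the constant vanishes by Stokes' theorem. The equation $\iota_{V_n}\Psi_n=\sigma_n$ defines a holomorphic vector field with
\begin{equation}
V_n\to V\,,\qquad H^0(M_n,TM_n)=\mathbb C\,V_n\,.
\end{equation}
In particular, $V_n$ has no zeros.

\section{Torus Action and the Base}\label{torus}

For $t\in\mathbb C$, let $\varphi_t$ be the time-one flow of $tV_n+\bar t\bar V_n$. These maps make up the connected automorphism group of $M_n$ \cite{BM}. They preserve $V_n$. Since $\d\sigma_n=0$, they also preserve $\Psi_n$ and $\sigma_n$. To prove that the group is compact, we bound the distortion of the metric for all $t$.

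We first show that, for any sequence $t_n$,
\begin{equation}\label{rigid}
\max|\varphi_{t_n}^*g_n-g_n|\le\tfrac12\quad\Longrightarrow\quad\varphi_{t_n}^*J_n\to J\,.
\end{equation}
The maps $\varphi_{t_n}$ are holomorphic with bounded differential, so interior estimates bound all their derivatives. By (b), choose closed real forms $\beta_n\to J'$ and $(1,0)$-forms $\theta_n\to\theta$. By (a), their pull-backs converge to invariant forms $\hat\beta$ and $\hat\theta$. The limit of $\varphi_{t_n}^*J_n$ is then $\hat\beta+\frac i2\hat\theta\w\bar{\hat\theta}$.

The maps preserve the complex structure, $V_n$ and $\sigma_n$. Consequently $\hat\theta$ is a closed $(1,0)$-form with $\hat\theta(V)=1$. Such a form is harmonic, and (\ref{harm}) gives $\hat\theta=\theta$. In the same way, $\hat\beta$ is a horizontal semi-positive $(1,1)$-form, and (\ref{split}) gives $\hat\beta\w\hat\beta=J'\w J'$. Its two eigenvalues relative to $J'$ thus have product one, so their sum is at least two.

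On the other hand, $\varphi_{t_n}$ is homotopic to the identity. The conformally balanced condition in (\ref{susy}) therefore gives the exact relation
\begin{equation}
\int_{M_n}\big(\varphi_{t_n}^*\beta_n-\beta_n\big)\w\e^{-2\Phi}J_n\w J_n=0\,.
\end{equation}
Dividing by the volume and taking the limit, we find that the sum of the eigenvalues has average two. Both eigenvalues must equal one everywhere. Hence $\hat\beta=J'$, which proves (\ref{rigid}).

The distortion $\max|\varphi_t^*g_n-g_n|$ is continuous in $t$ and vanishes at $t=0$. By (\ref{rigid}) it never equals $\frac12$ when $n$ is large. It is therefore less than $\frac12$ for all $t$, and
\begin{equation}\label{iso}
\varphi_t^*g_n-g_n\to0\qquad\text{smoothly, uniformly in }t\in\mathbb C\,.
\end{equation}
The connected automorphism group is then equicontinuous, and so compact. It is an elliptic curve $E_n=\mathbb C/\Gamma_n$, and its stabilizers are finite because $V_n$ has no zeros.

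The deck group of the cyclic cover acts on $V_n$ by a character. This character is faithful, because it is faithful on the limit $V$. It must preserve the lattice $\Gamma_n$, so the degree of the cover is $1,2,3,4$ or $6$.

The quotient $S_n=M_n/E_n$ is a complex orbifold, and $\sigma_n$ descends to a nowhere vanishing two-form on it. The stabilizers are finite abelian subgroups of $SL(2,\mathbb C)$, so the singularities are of type $A_r$.

Average $J_n$ over $E_n$. By (\ref{iso}), the average $\tilde J_n$ still converges to $J$. From now on $\theta_n$ denotes its connection form, so that
\begin{equation}\label{avg}
\tilde J_n=J'_n+\tfrac i2w_n\,\theta_n\w\bar\theta_n\,,\qquad\theta_n(V_n)=1\,,\qquad w_n\to1\,.
\end{equation}
The forms $J_n'$ and $\d\theta_n$ descend to $S_n$. The metric $J'_n$ converges on local slices to that of $U'$. The generic orbits all have the same area up to a factor $1+o(1)$, so averages over $S_n$ and over $M_n$ agree up to such a factor. As $U'$ is Ricci-flat, the orbifold Gauss-Bonnet formula \cite{Sat} reads
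\begin{equation}\label{GB}
16\pi^2\chi_{\rm orb}(S_n)=\Vol(S_n)\big(\|\Rm\|^2+o(1)\big)\,.
\end{equation}
This is positive, since the limit is not flat.

The minimal resolution of $S_n$ has trivial canonical bundle. It is therefore a $K3$ surface, a torus, or a primary Kodaira surface \cite{BHPV}. The last two contain no rational curves and have zero Euler number, so (\ref{GB}) excludes them. Thus $S_n$ is a $K3$ orbifold. If its singularities are of types $A_{r_j}$, then $\sum r_j\le19$ and
\begin{equation}
\chi_{\rm orb}(S_n)=24-\sum_j\Big(r_j+1-\frac1{r_j+1}\Big)\,.
\end{equation}
This takes only finitely many values, so (\ref{GB}) bounds $\Vol(S_n)$ from below.

Compact Riemannian orbifolds with bounded diameter, bounded derivatives of curvature, and volume bounded below have smoothly convergent subsequences \cite{KL}. We may therefore identify all the $S_n$ with one smooth orbifold, on which the metrics converge smoothly.

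\section{$[\d\theta]=0$ or K\"ahler Compactifications}\label{kahler}

The real Euler class of the fibration is $[\d\theta_n]\in H^2(S_n,\mathbb C)$. Suppose that it vanishes, so that $\d\theta_n=\d a_n$ for a one-form $a_n$ on $S_n$. Since $\d\theta_n\to0$ and the orbifolds converge, Hodge theory lets us choose $a_n\to0$.

The closed forms $\theta'_n=\theta_n-a_n$ converge to $\theta$, so $\theta\w\bar\theta$ is also a limit of closed forms. The counting that led to (\ref{count}) now shows that there is no light exact three-form. Then (\ref{small}) gives $|H|\le C\alpha'$.

It remains to find a K\"ahler metric. The form $\d\theta_n$ has no $(0,2)$ part, and $H^{0,1}(S_n)=0$. Hence $a_n^{0,1}=\bar\partial u$ for some function $u$ on $S_n$, and $\theta'_n+\d u$ is a closed holomorphic one-form. Its real and imaginary parts form a basis of $H^1(M_n,\mathbb R)$, because $b_1(S_n)=0$. Its periods therefore form a lattice, and it defines a holomorphic map from $M_n$ to an elliptic curve.

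A component $\Sigma$ of a fiber of this map is a smooth compact surface transverse to the orbits. The map $\Sigma\times E_n\to M_n$ is thus a finite unramified cover. The form $\sigma_n$ trivializes the canonical bundle of $\Sigma$. The Euler number of $\Sigma$ is positive, because $\Sigma\to S_n$ is an orbifold cover. So $\Sigma$ is a $K3$ surface, and it is K\"ahler \cite{Siu}. Summing a product K\"ahler form over the sheets gives a K\"ahler form on the original manifold. The solution is of type (I).

\section{$[\d\theta]\neq0$ and String-Size Fibers}\label{flux}

When the Euler class is non-zero, $M_n$ is not K\"ahler, by the classical argument of Blanchard \cite{Bla}. If it were, averaging would give an $E_n$-invariant K\"ahler form $\tau$. The one-form $\iota_{\bar V_n}\tau$ would be closed and invariant, with a non-zero constant value on $V_n$. A multiple of it would be a flat connection, which is impossible. The manifold covered by $M_n$ is then not K\"ahler either. The bounds on $H$ and on the volume in (II) were obtained in section \ref{limit}.

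Next we relate the flux to the fibration. By (\ref{ell}), $H/\sqrt{\alpha'}$ is bounded in every $C^m$. Its exterior derivative tends to zero by (\ref{bianchi}), and its divergence tends to zero by (\ref{star}). It therefore converges to an invariant harmonic form. The complex structure is parallel in the limit, so $\nu_n=\d J_n/\sqrt{\alpha'}$ also converges to an invariant harmonic form $\nu$.

Averaging over $E_n$ does not change this limit. By (\ref{iso}), any sequence $\varphi_{t_n}^*\nu_n$ has a harmonic limit with the same norm as $\nu$. The forms $\nu_n$ and $\varphi_{t_n}^*\nu_n$ are real and exact, so (\ref{count}) forces that limit to be $\pm\nu$. If $\nu\ne0$, continuity in $t$ selects the plus sign. Thus $\d\tilde J_n/\sqrt{\alpha'}\to\nu$.

By (\ref{harm}), every term of $\nu$ has exactly one leg along the fiber. By (\ref{avg}), the part of $\d\tilde J_n$ with exactly one such leg is
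\begin{equation}
\tfrac i2w_n\big(\d\theta_n\w\bar\theta_n-\theta_n\w\d\bar\theta_n\big)\,,
\end{equation}
and its squared norm is $w_n|\d\theta_n|^2$. Hence
\begin{equation}
\|\d\theta_n\|^2=\|\d J_n\|^2+o(\alpha')=4\|H\|^2+o(\alpha')\,,
\end{equation}
which is (\ref{Htheta}).

The limiting curvature is a primitive $(1,1)$-form, so the right hand side of (\ref{int}) is $\alpha'(\|\Rm\|^2+o(1))$. Multiplying (\ref{int}) by $\Vol(S_n)/\alpha'$ and using (\ref{GB}), we obtain (\ref{tadpole}). To leading order this is the integrability condition of Refs.~\cite{FY,BBFTY}, here obtained without their ansatz.

To bound the fiber, take a reduced basis $\gamma_1,\gamma_2$ of $\Gamma_n$, so that the angle between the two vectors lies between $\pi/3$ and $2\pi/3$. Write $\d\theta_n=\gamma_1e_1+\gamma_2e_2$. The real forms $e_a$ represent integral orbifold Chern classes, and
\begin{equation}
|\gamma_1|^2\|e_1\|^2+|\gamma_2|^2\|e_2\|^2\le2\|\d\theta_n\|^2\le C\alpha'\,.
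\end{equation}
The integral classes form a fixed lattice in real cohomology, and the metrics on $S_n$ converge. So $\|e_a\|$ is bounded below whenever $[e_a]\neq0$. At least one of the two classes is non-zero, and for it $|\gamma_a|\le C\sqrt{\alpha'}$. The orbits of the corresponding circle have length at most $(1+o(1))|\gamma_a|$. This completes the proof of the result stated in section \ref{setup}.

Both types occur at fixed $\Lambda$ with $\alpha'K$ arbitrarily small. The standard embedding on a large Calabi-Yau manifold is of type (I). For type (II), take the ansatz of Ref.~\cite{FY} with the Chern connection and fixed bundle data, and write the conformal factor of the base as $Nv$ with $\av v=1$. Their equation becomes $\nabla^2v=N^{-1}Q$, where $Q$ has zero average and depends smoothly on $1/N$, on $v$, and on two derivatives of $v$. For large $N$ the implicit function theorem gives $v=1+O(1/N)$. Thus $K\sim1/N$ and $L^2\sim N$.

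We can now count chiral fermions in type (II). Let $\mathcal Q$ be a subbundle of the complexified adjoint bundle that is preserved by the gauge connection. The torsion term in the gaugino Dirac operator is of order zero and does not affect the index. The index density is cubic in $\Rm$ and $F$, so
\begin{equation}
\big|\,{\rm index}\,\big|=\Big|\int_M\hat A(M)\,{\rm ch}(\mathcal Q)\Big|\le CK^3\Vol(M)=o(1)\,.
\end{equation}
The index is an integer, so it vanishes once $\varepsilon$ is small enough. This was known for bundles pulled back from $K3$ \cite{BBFTY,BTY}. Here it holds for every gauge bundle allowed by (\ref{regime}).

Finally, the Euler number of $M$ vanishes in type (II), since a finite cover has a vector field without zeros. A non-K\"ahler threefold with non-zero Euler number therefore has no solution in the regime (\ref{regime}). This applies to every complex structure on a connected sum of two or more copies of $S^3\times S^3$. Such manifolds arise from conifold transitions, across which the solvability of the anomaly condition is an open problem \cite{FG}. Any sequence of solutions on them with $\alpha'K\to0$ must have $KL^2\to\infty$.

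\section{Summary}

We have shown that a weakly curved heterotic compactification with $KL^2$ bounded lives either on a K\"ahler manifold or on a finite quotient of a holomorphic torus fibration over a $K3$ orbifold. In the first case $H$ is of order $\alpha'/L^3$ at most, so $H^2$ is of higher order than the curvature terms in the warp factor equation. The scaling $H\sim\sqrt{\alpha'}/L^2$ of Ref.~\cite{KY} can occur only in the second case, where the fiber has a circle no larger than a fixed multiple of the string length. Within this regime, net chiral matter requires a K\"ahler manifold.

The result has several limits. The constants $\varepsilon$ and $C$ come from a compactness argument and are not explicit. Geometries with $KL^2\to\infty$, such as those with a small conifold region, are not classified. We have not treated the variant of the equations in which $R$ is the curvature of an independent instanton connection.

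In type (II) the complex structure is exactly invariant under the torus, but we have shown invariance of the metric only up to $o(1)$. We also have not determined which fibrations carry solutions. Because of the short circle, whether a given solution of this type extends to a string vacuum is a question beyond supergravity.

\appendix
\section*{Appendix}

\section{Warp Factor Equation}\label{appA}

We use $\beta\w*\beta=|\beta|^2{\rm vol}$ for real forms, and $\d^c=i(\bar\partial-\partial)$. The conformally balanced condition says that $\d J=\d\Phi\w J+P$ with $P$ primitive. Setting $P^c=i(P^{1,2}-P^{2,1})$, we have $2H=\d^c\Phi\w J+P^c$. The Hodge star acts as
\begin{equation}
*P=-P^c\,,\qquad *(\d\Phi\w J)=\d^c\Phi\w J\,,\qquad *\d\Phi=\tfrac12\d^c\Phi\w J\w J\,.
\end{equation}
Therefore $2*H=P-\d\Phi\w J$ and $4|H|^2=|P|^2+2|\d\Phi|^2$. These give (\ref{star}).

We also find $\e^{-2\Phi}J\w H=-\frac12*\d\e^{-2\Phi}$. Its exterior derivative, together with (\ref{star}), gives
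\begin{equation}
\nabla^2\e^{-2\Phi}=\e^{-2\Phi}\big[4|H|^2-2*(J\w\d H)\big]\,.
\end{equation}
The conditions on the gauge field imply $*F=-J\w F$, so that $*(J\w\tr F\w F)=|F|^2$. Inserting (\ref{bianchi}) yields (\ref{warp}).

\section{Derivative Estimates}\label{appB}

Let $K=1$ and $L\le\sqrt\Lambda$. A star $\star$ denotes a contraction with constant coefficients and possibly with extra factors of $J$. The codifferential is $\delta$. The equations imply
\begin{equation}\label{schem}
\begin{gathered}
\nabla J=\star H\,,\qquad\delta H=H\star H\,,\qquad\d H=\alpha'(R\star R+F\star F)\,,\\
R=\Rm+\star\nabla H+H\star H\,,\qquad\Ric=\star\nabla H+H\star H\,,\\
\d\Rm=0\,,\qquad\delta\Rm=\star\nabla\Ric\,,\qquad\d F=0\,,\qquad\delta F=H\star F\,,
\end{gathered}
\end{equation}
with covariant $\d$ and $\delta$ in the last line. The formula for $\Ric$ follows by contracting $[\nabla_p,\nabla_q]\eta$ with $\Gamma^q$, where $\eta$ is the spinor preserved by $\omega_-$. The formula for $\delta F$ follows from $*F=-J\w F$.

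Define
\begin{equation}
b_m=1+\sum_{j\le m}\big(\|\nabla^j\Rm\|+\|\nabla^{j+1}H\|+\|\nabla^jF\|\big)\,.
\end{equation}
We use Hamilton's interpolation inequality \cite{Ham},
\begin{equation}
\|\nabla^jT\|_{L^{2m/j}}\le C\max|T|^{1-j/m}\,\|\nabla^mT\|^{j/m}\,,\qquad 0<j<m\,,
\end{equation}
whose constant does not depend on the metric. The tensors $J$, $H$, $\nabla H$, $\Rm$ and $F$ are bounded. By H\"older's inequality, any product of them carrying $m$ derivatives in total has norm at most $Cb_m$. If only $J$ and $H$ occur, the norm is at most $Cb_{m-1}$.

For a bundle-valued form $T$, the Weitzenb\"ock formula and integration by parts give
\begin{equation}
\|\nabla^{s+1}T\|^2\le C\Big(\|\nabla^s\d T\|^2+\|\nabla^s\delta T\|^2
+\|\nabla^sT\|\sum_{j+l=s}\|\nabla^j\mathcal R\star\nabla^lT\|\Big)\,,
\end{equation}
where $\mathcal R$ stands for $\Rm$ or $F$. Applying this to $H$, $\Rm$ and $F$, and using (\ref{schem}), we find for $m\ge1$
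\begin{equation}
\begin{aligned}
\|\nabla^{m+1}H\|^2&\le C\alpha'^2b_m^2+Cb_{m-1}b_m\,,\\
\|\nabla^m\Rm\|^2&\le C\|\nabla^{m+1}H\|^2+Cb_{m-1}^2\,,\\
\|\nabla^mF\|^2&\le Cb_{m-1}^2\,.
\end{aligned}
\end{equation}
Thus $b_m^2\le C\alpha'^2b_m^2+Cb_{m-1}b_m$, with $C$ depending on $m$. For each $m$ the first term can be absorbed once $n$ is large, and then $b_m\le Cb_{m-1}$. Since $b_0$ is bounded, every $b_m$ is bounded along the sequence. The uniform Sobolev inequalities turn these into pointwise bounds.

\section{Collapsed Directions}\label{appC}

Here we show that the Killing fields in $\n$ are parallel. Maximum principle arguments of this kind are due to Rong \cite{Rong} and to Naber and Tian \cite{NT}, who proved that $B$ is a Ricci-flat orbifold. We give a direct proof of the statement we need.

Assume $\n\neq0$. Being nilpotent, it has a non-zero center $\z$. Take a local basis $Z_a$ of $\z$, and set $G_{ab}=g(Z_a,Z_b)$ and $\rho=\det G$.

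The function $\rho$ does not vanish identically. To see this, work where the pointwise rank of $\z$ is maximal, and write any $Z\in\z$ as $\sum f^aZ_a$ in terms of a pointwise independent subset. Commutativity gives $Z_b(f^a)=0$. The Killing equation contracted with $Z_b$ then gives $\d f^a=0$. So the subset is a basis of $\z$.

For commuting Killing fields on a Ricci-flat space,
\begin{equation}\label{kill}
\nabla_{Z_a}Z_b=-\tfrac12\nabla G_{ab}\,,\qquad \tfrac12\nabla^2G_{ab}=g(\nabla Z_a,\nabla Z_b)\,.
\end{equation}
Where $\rho>0$, we split $\nabla Z_a$ into components along the orbits of $\z$ and normal to them. This gives
\begin{equation}\label{G}
\nabla^2G-(\nabla^pG)\,G^{-1}(\nabla_pG)=2Q\,,\qquad\nabla^2\log\rho=2\,{\rm Tr}(G^{-1}Q)\ge0\,,
\end{equation}
where $Q$ is the Gram matrix of the normal-normal components of the $\nabla Z_a$.

The function $\rho$ is defined only up to a constant factor, and we correct for this as follows. Choose an invariant metric $h$ on the bundle $\z$, by choosing one over $Y$ and averaging over $SO(6)$. Put $s=\log\det h(Z_a,Z_b)$. The one-form $\d s$ is invariant, so $\av{\nabla^2s}=0$, and there is an invariant $u$ with $\nabla^2u=\nabla^2s$.

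Now $\rho\,\e^{u-s}$ is an invariant function. It attains a positive maximum because $B$ is compact, and by (\ref{G}) its logarithm is subharmonic wherever it is finite. By the strong maximum principle it is constant. Hence $\rho>0$ everywhere and $Q=0$.

With $Q=0$, equation (\ref{G}) says that $G$ is a harmonic map into the space of positive definite matrices, which has non-positive curvature. A change of basis acts on that space by isometries, so the energy density $|\d G|^2$ is an invariant function. The Bochner formula for harmonic maps \cite{ES} gives
\begin{equation}
\nabla^2|\d G|^2\ge2|\nabla\d G|^2\,,
\end{equation}
and averaging yields $\nabla\d G=0$. Since $\d G(Z_b)=0$, we obtain
\begin{equation}
0=(\nabla\d G)(Z_a,Z_b)=-\d G(\nabla_{Z_a}Z_b)=\tfrac12\,\d G(\nabla G_{ab})\,.
\end{equation}
The $(a,b)$ entry of this matrix is $\frac12|\nabla G_{ab}|^2$. Thus $G$ is constant, and by (\ref{kill}) every $Z_a$ is parallel.

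Finally, let $\xi,\xi'\in\n$ and $Z\in\z$. Then $\nabla_Z\xi=\nabla_\xi Z=0$. The Killing equation gives $g(\nabla_X\xi,Z)=0$ for every $X$, and likewise for $\xi'$. Therefore $g([\xi,\xi'],Z)=0$, so $[\n,\n]\cap\z=0$. A nilpotent Lie algebra with this property is abelian. Hence $\n=\z$, and all of $\n$ is parallel.

\begin{thebibliography}{99}

\bibitem{Str} A.~Strominger, ``Superstrings with Torsion,'' Nucl.\ Phys.\ B {\bf 274} (1986) 253.

\bibitem{Hull} C.~M.~Hull, ``Compactifications of the Heterotic Superstring,'' Phys.\ Lett.\ B {\bf 178} (1986) 357.

\bibitem{IP} S.~Ivanov and G.~Papadopoulos, ``A No-go Theorem for String Warped Compactifications,'' {\tt hep-th/0008232}.

\bibitem{KY} T.~Kimura and P.~Yi, ``Comments on Heterotic Flux Compactifications,'' {\tt hep-th/0605247}.

\bibitem{CPY} T.~C.~Collins, S.~Picard and S.-T.~Yau, ``The Strominger System in the Square of a K\"ahler Class,'' {\tt arXiv:2211.03784}.

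\bibitem{Wu} P.-L.~Wu, ``The Aeppli Parameter for the Heterotic Moduli,'' {\tt arXiv:2607.15804}.

\bibitem{DRS} K.~Dasgupta, G.~Rajesh and S.~Sethi, ``M-theory, Orientifolds and $G$-flux,'' {\tt hep-th/9908088}.

\bibitem{GP} E.~Goldstein and S.~Prokushkin, ``Geometric Model for Complex Non-K\"ahler Manifolds with $SU(3)$ Structure,'' Commun.\ Math.\ Phys.\ {\bf 251} (2004) 65.

\bibitem{FY} J.-X.~Fu and S.-T.~Yau, ``The Theory of Superstring with Flux on Non-K\"ahler Manifolds and the Complex Monge-Amp\`ere Equation,'' {\tt hep-th/0604063}.

\bibitem{BBFTY} K.~Becker, M.~Becker, J.-X.~Fu, L.-S.~Tseng and S.-T.~Yau, ``Anomaly Cancellation and Smooth Non-K\"ahler Solutions in Heterotic String Theory,'' {\tt hep-th/0604137}.

\bibitem{BTY} M.~Becker, L.-S.~Tseng and S.-T.~Yau, ``New Heterotic Non-K\"ahler Geometries,'' {\tt arXiv:0807.0827}.

\bibitem{FGV} A.~Fino, G.~Grantcharov and L.~Vezzoni, ``Solutions to the Hull-Strominger System with Torus Symmetry,'' Commun.\ Math.\ Phys.\ {\bf 388} (2021) 947.

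\bibitem{GPT} J.~Gillard, G.~Papadopoulos and D.~Tsimpis, ``Anomaly, Fluxes and $(2,0)$ Heterotic-String Compactifications,'' {\tt hep-th/0304126}.

\bibitem{OHS} X.~de la Ossa, E.~Hardy and E.~E.~Svanes, ``The Heterotic Superpotential and Moduli,'' {\tt arXiv:1509.08724}.

\bibitem{AL} A.~Adams and J.~M.~Lapan, ``Computing the Spectrum of a Heterotic Flux Vacuum,'' {\tt arXiv:0908.4294}, appendix A.

\bibitem{MM} I.~V.~Melnikov and R.~Minasian, ``Heterotic Sigma Models with $N=2$ Space-Time Supersymmetry,'' {\tt arXiv:1010.5365}.

\bibitem{IMMP} D.~Isra\"el, I.~V.~Melnikov, R.~Minasian and Y.~Proto, ``Topology Change and Heterotic Flux Vacua,'' {\tt arXiv:2312.08923}.

\bibitem{Fuk} K.~Fukaya, ``A Boundary of the Set of the Riemannian Manifolds with Bounded Curvatures and Diameters,'' J.\ Diff.\ Geom.\ {\bf 28} (1988) 1.

\bibitem{CFG} J.~Cheeger, K.~Fukaya and M.~Gromov, ``Nilpotent Structures and Invariant Metrics on Collapsed Manifolds,'' J.\ Amer.\ Math.\ Soc.\ {\bf 5} (1992) 327.

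\bibitem{NT} A.~Naber and G.~Tian, ``Geometric Structures of Collapsing Riemannian Manifolds II: $N^*$-bundles and Almost Ricci Flat Spaces,'' {\tt arXiv:0906.4646}.

\bibitem{LottE} J.~Lott, ``Collapsing and the Differential Form Laplacian: The Case of a Singular Limit Space,'' {\tt math/0201289}.

\bibitem{Gallot} S.~Gallot, ``In\'egalit\'es isop\'erim\'etriques et analytiques sur les vari\'et\'es riemanniennes,'' Ast\'erisque {\bf 163--164} (1988) 31.

\bibitem{LottG} J.~Lott, ``On the Long-Time Behavior of Type-III Ricci Flow Solutions,'' Math.\ Ann.\ {\bf 339} (2007) 627.

\bibitem{KS} K.~Kodaira and D.~C.~Spencer, ``On Deformations of Complex Analytic Structures III,'' Ann.\ Math.\ {\bf 71} (1960) 43.

\bibitem{BM} S.~Bochner and D.~Montgomery, ``Groups on Analytic Manifolds,'' Ann.\ Math.\ {\bf 48} (1947) 659.

\bibitem{Sat} I.~Satake, ``The Gauss-Bonnet Theorem for $V$-manifolds,'' J.\ Math.\ Soc.\ Japan {\bf 9} (1957) 464.

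\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, {\it Compact Complex Surfaces}, Springer (2004).

\bibitem{KL} B.~Kleiner and J.~Lott, ``Geometrization of Three-Dimensional Orbifolds via Ricci Flow,'' Ast\'erisque {\bf 365} (2014) 101.

\bibitem{Siu} Y.-T.~Siu, ``Every $K3$ Surface is K\"ahler,'' Invent.\ Math.\ {\bf 73} (1983) 139.

\bibitem{Bla} A.~Blanchard, ``Sur les vari\'et\'es analytiques complexes,'' Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 73} (1956) 157.

\bibitem{FG} L.~Foscolo and M.~Garcia-Fernandez, ``Cohomogeneity One Solutions of the IIB System,'' {\tt arXiv:2609.28280}.

\bibitem{Ham} R.~S.~Hamilton, ``Three-Manifolds with Positive Ricci Curvature,'' J.\ Diff.\ Geom.\ {\bf 17} (1982) 255, section 12.

\bibitem{Rong} X.~Rong, ``A Bochner Theorem and Applications,'' Duke Math.\ J.\ {\bf 91} (1998) 381.

\bibitem{ES} J.~Eells and J.~H.~Sampson, ``Harmonic Mappings of Riemannian Manifolds,'' Amer.\ J.\ Math.\ {\bf 86} (1964) 109.

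\end{thebibliography}
\end{document}
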